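# Busemann concave spaces with semiconvex distance are manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite-dimensional Busemann concave space whose squared distance is semiconcave and locally semiconvex is a manifold with boundary. This answers a question of Han and Yin. Every point has a bi-Lipschitz chart made of distance functions, and the interior is a $C^{1,1}$ manifold with a locally Lipschitz Finsler metric.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Main results. 4. Applications.

## 1 Introduction

A lower curvature bound allows a metric space to have topological singularities. Adding an upper bound removes them, as the following classical result shows.

**Theorem 1.1** (Berestovskii, Nikolaev [BN], Plaut [P]). *A complete, locally compact, finite-dimensional geodesic space whose Alexandrov curvature is locally bounded above and below is a manifold with boundary.*

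Alexandrov's conditions exclude every non-Euclidean normed space, and several weaker conditions have been proposed to include them. Write $|\gamma|$ for the length of a geodesic $\gamma:[0,1]\to X$, and put
$$
\delta_t(p,\gamma):=d^2(p,\gamma_t)-(1-t)\,d^2(p,\gamma_0)-t\,d^2(p,\gamma_1).
$$
A complete geodesic space is called

- *Busemann concave* (Kell [K]) if $d(\gamma_t,\eta_t)\ge t\,d(\gamma_1,\eta_1)$ whenever $\gamma_0=\eta_0$;
- *$S$-concave* (Ohta [O]) if $\delta_t(p,\gamma)\ge -S\,t(1-t)|\gamma|^2$ for all $p$ and $\gamma$;
- *locally semi-convex* (Han–Yin [HY1]) if there are $C_0\geq 0$ and $D_0>0$ such that $\delta_t(p,\gamma)\le C_0\,t(1-t)|\gamma|^2$ whenever $\gamma$ lies in $B(p,D_0)$.

Convex bodies in $\ell^q_n$, $2\le q<\infty$, have all three properties.

Han and Yin [HY1, HY2] extended the strainer theory of Burago–Gromov–Perelman [BGP] to this setting. In finite dimension they obtained integer dimension, rectifiability, normed tangent cones almost everywhere, and an open dense subset which is a manifold. The topology at the remaining points was left open.

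**Problem** ([HY2, Problem 7.6]). Must an $n$-dimensional, $S$-concave, Busemann concave, locally semi-convex space be a topological $n$-manifold, possibly with boundary?

Theorems of this kind are known for RCD spaces with an Alexandrov upper bound (Kapovitch–Kell–Ketterer [KKK]), and for Busemann convex spaces with a non-collapsed measure contraction property (Fujioka–Tashiro [FT]). There, local uniqueness of geodesics comes with the upper bound. Semi-convexity does not provide it in any evident way, and the tangent norms might a priori have flat faces. In that case distance functions from far points could fail to separate nearby points.

We answer the question affirmatively. Our hypothesis, Assumption 2.1, is local and allows an error term in Busemann concavity, so it also covers the spaces of Theorem 1.1.

**Theorem 1.2** (Theorems 3.9 and 3.10). *Let $X$ satisfy Assumption 2.1; for instance, let $X$ be as in the Problem. Then the Hausdorff dimension $n$ of $X$ is an integer, and the following hold.*

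1) *$X$ is a topological $n$-manifold with possibly empty boundary. For every $x\in X$ there are points $p_1,\dots,p_n$ such that $(d(p_1,\cdot),\dots,d(p_n,\cdot))$ is bi-Lipschitz near $x$. After a smooth change of coordinates in $\mathbb R^n$, this map sends a neighbourhood of $x$ onto a convex set with non-empty interior.*

2) *These charts make the interior $X^\circ$ a $C^{1,1}$ manifold. The distance on $X^\circ$ is induced by a locally Lipschitz field of mutually isometric norms.*

3) *A geodesic starting in $X^\circ$ can meet $\partial X$ only at its other endpoint. A point belongs to $X^\circ$ if and only if all sufficiently short geodesics ending there can be extended.*

The proof has three main ingredients.

a) A one-sided version of the strainer argument of [BGP, HY1]. It produces a chart from $n$ geodesics issuing from a point, so it also works at boundary points.

b) A volume computation showing that the tangent norm is locally constant up to isometry. It rests on a cancellation of first order terms. A cancellation of this kind was used for smooth Finsler metrics by Ivanov–Lytchak [IL], and first order volume deficits were studied by Kapovitch–Lytchak–Petrunin [KLP].

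c) A proof that the unit sphere of this norm contains no open piece of a cylinder. By b), this gives a uniform non-degeneracy estimate, which survives at limits of interior points.

Section 2 contains the assumptions and their first consequences. Section 3 proves Theorem 1.2. Section 4 deduces the answer to the Problem and a global rigidity statement. Apart from Rademacher's theorem, the area formula, invariance of domain and standard facts on metric spaces and convex functions, the proofs are self-contained.

## 2 Preliminaries

### 2.1 Assumptions on the space

Geodesics are minimizing and have constant speed. They are defined on $[0,1]$ unless they are said to have unit speed. We write $d_p:=d(p,\cdot)$.

**Assumption 2.1.** $(X,d)$ is a complete geodesic space of finite Hausdorff dimension, with more than one point. Every point has an open neighbourhood $W$ and constants $\Lambda,\kappa\ge0$ with the following properties.

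**(H)** For every $p\in W$, every geodesic $\gamma$ in $W$ and every $t\in[0,1]$,
$$|\delta_t(p,\gamma)|\le\Lambda\,t(1-t)|\gamma|^2.$$

**(B)** For all geodesics $\gamma,\eta$ in $W$ with $\gamma_0=\eta_0$ and lengths at most $\ell$, and every $t\in[0,1]$,
$$t\,d(\gamma_1,\eta_1)\le(1+\kappa\ell^2)\,d(\gamma_t,\eta_t).$$

We call $B(o,R)$ a *good ball* if (H) and (B) hold in $W=B(o,10R)$ and $\kappa(20R)^2\le1$. Every point is the centre of a good ball. Geodesics with endpoints in $B(o,5R)$ stay in $W$, and for them the factor in (B) is at most $2$.

**Lemma 2.2.** *Let $B(o,R)$ be a good ball.*

i) *Two geodesics in $W$ which agree on an initial interval coincide.*

ii) *If some $z\in B(o,R)$ has a compact neighbourhood, then $\bar B(o,4R)$ is compact.*

*Proof.* For i), apply (B) to the restrictions of the two geodesics to $[0,s]$, for each $s$.

For ii), choose a geodesic $\gamma^q$ from $z$ to each $q\in\bar B(o,4R)$. For a fixed small $t>0$, all the points $\gamma^q_t$ lie in the compact neighbourhood, and $d(q,q')\le\frac2t\,d(\gamma^q_t,\gamma^{q'}_t)$. So the closed ball is totally bounded, and it is complete. ∎

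### 2.2 Almost affine maps

A map $\Phi:U\to\mathbb R^k$ on an open set $U\subset X$ is *$A$-affine* if, for each geodesic $\gamma$ in $U$, the curve $\Phi\circ\gamma$ is $C^{1,1}$ and $|(\Phi\circ\gamma)''|\le A|\gamma|^2$. It is *almost affine* if this holds for some $A$. With $\partial_\gamma\Phi:=(\Phi\circ\gamma)'(0)$, we then have
$$|\Phi(\gamma_t)-(1-t)\Phi(\gamma_0)-t\Phi(\gamma_1)|\le A\,t(1-t)|\gamma|^2,\tag{2.1}$$
$$|\Phi(\gamma_t)-\Phi(\gamma_0)-t\,\partial_\gamma\Phi|\le A\,t^2|\gamma|^2.\tag{2.2}$$

By (2.2), if curves of this form converge uniformly near $t=0$ with a common bound on their second derivatives, then their initial derivatives converge.

**Lemma 2.3.** *For $p\in W$ and $\rho>0$, the function $d_p$ is $\frac{\Lambda+1}{\rho}$-affine on $W\setminus\bar B(p,\rho)$.*

*Proof.* Put $f=d_p^2\circ\gamma$. Applying (H) to all subsegments shows that $f+\Lambda|\gamma|^2t^2$ is convex and $f-\Lambda|\gamma|^2t^2$ is concave. Hence $f\in C^{1,1}$ and $|f''|\le2\Lambda|\gamma|^2$. For $u=\sqrt f$ we have $2uu''=f''-2(u')^2$ and $|u'|\le|\gamma|$, which gives the claim. ∎

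Condition (H) will be used only through this lemma.

**Definition 2.4.** A *distance map at $x$* is a map $\Phi=(d_{p_1},\dots,d_{p_k})$, where each $p_i\ne x$ lies in a good ball containing $x$. It is *regular at $x$* if there are geodesics $\gamma^1,\dots,\gamma^k$ starting at $x$ such that the vectors $\partial_{\gamma^j}\Phi$ are linearly independent.

A distance map at $x$ is Lipschitz and almost affine near $x$, and it is a distance map at all nearby points.

## 3 Main results

### 3.1 Distance charts

**Lemma 3.1.** *Let $\Phi$ be a distance map into $\mathbb R^k$, regular at $x$. After composing $\Phi$ with a linear isomorphism, there is $\delta>0$ with the following properties.*

i) *For every $y\in B(x,\delta)$ and $1\le j\le k$, there is a unit speed geodesic $\sigma^j:[0,\delta]\to X$ from $y$ along which $|(\Phi\circ\sigma^j)'-e_j|_\infty\le\frac1{5k}$. In particular, $\Phi$ is regular at $y$.*

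ii) *For $y\in B(x,\delta/2)$ and $0<r\le\delta/(10k)$,*
$$\Phi(y)+[r,2r]^k\subset\Phi\big(\bar B(y,3kr)\big).$$

*Proof.* i) Give the $\gamma^j$ unit speed, and normalize $\Phi$ so that $(\Phi\circ\gamma^j)'(0)=e_j$. Let $\Phi$ be $A$-affine near $x$. Fix a small $s>0$ and put $q_j=\gamma^j(s)$.

Along a unit speed geodesic from $y$ to $q_j$, the derivative of $\Phi$ is everywhere within $A\,d(y,q_j)$ of
$$\frac{\Phi(q_j)-\Phi(y)}{d(y,q_j)}.$$
As $y\to x$, this quotient tends to a vector within $As$ of $e_j$. It suffices to choose first $s$ and then $\delta$ small.

ii) Suppose that $w:=a-\Phi(y)\in[r,2r]^k$. For $j=1,\dots,k$ in turn, move from the current point along a geodesic $\sigma^j$ as in i), for time $t_j=w_j-\frac34r$. Note that $\frac14r\le t_j\le\frac54r$.

In total, $\Phi$ changes by $(t_1,\dots,t_k)$, with an error of at most $\frac1{5k}\sum_j t_j\le r/4$ in each coordinate. So the final point $y_1$ satisfies
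$$a-\Phi(y_1)\in[r/2,r]^k,\qquad d(y,y_1)\le\tfrac54kr.$$
Repeat the construction with $r/2,r/4,\dots$ in place of $r$. The total length travelled is at most $\frac52kr$, so we never leave $B(x,\delta)$. By completeness the points converge to a preimage of $a$. ∎

By ii), a Lipschitz image of a subset of $X$ contains a $k$-dimensional cube, so $k\le\dim_HX$. We can therefore define $n$ as **the largest $k$ for which some distance map into $\mathbb R^k$ is regular at some point**. A short non-constant geodesic shows that $n\ge1$.

Let $M$ be the set of points at which some distance map into $\mathbb R^n$ is regular. It is non-empty, and it is open by i).

**Proposition 3.2.** *Let $\Phi$ be a distance map into $\mathbb R^n$, regular at $x$. Then $\Phi$ is bi-Lipschitz near $x$. In suitable affine coordinates, the image of a small ball around $x$ coincides near $\Phi(x)$ either with $\mathbb R^n$ or with the epigraph of a Lipschitz semiconvex function.*

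*Proof.* Normalize $\Phi$ as in Lemma 3.1, and translate it so that $\Phi(x)=0$.

*Step 1: the lower Lipschitz bound.* Let $y\ne y'$ be close to $x$. Let $\sigma$ be a unit speed geodesic from $y$ to $y'$, and put $w=(\Phi\circ\sigma)'(0)$.

Consider the map $(\Phi,d_{y'})$. Its initial derivative along $\sigma$ is $(w,-1)$. Its initial derivatives along the geodesics $\sigma^j$ from $y$ are $(v_j,b_j)$, where $|v_j-e_j|_1\le\frac15$ and $|b_j|\le1$. The latter $n$ vectors are independent. By the maximality of $n$,
$$(w,-1)=\sum_jc_j(v_j,b_j)$$
for some $c_j$. The last coordinate gives $\sum|c_j|\ge1$, and hence $|w|_1\ge\frac45$. By (2.2),
$$|\Phi(y')-\Phi(y)|\ge\frac4{5\sqrt n}\,d(y,y')-A\,d^2(y,y').$$
So $\Phi$ is bi-Lipschitz on a small ball $\bar B(x,r_0)$. By completeness, $\Omega:=\Phi(\bar B(x,r_0))$ is closed.

*Step 2: the image is an epigraph.* Write points of $\mathbb R^n$ as $(u,h)\in\mathbb R^{n-1}\times\mathbb R$, with the $h$-axis along $(1,\dots,1)$. By Lemma 3.1 ii) there are $L,h_0>0$ such that
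$$a+\{(u,h):L|u|\le h\le h_0\}\subset\Omega\quad\text{for all }a\in\Omega\text{ near }0.\tag{3.1}$$

Assume that $0$ is not an interior point of $\Omega$. Let $Q=\{|u|<\tau/L,\ |h|<2\tau\}$, with $\tau$ small. By (3.1), $\Omega$ contains all points of $Q$ with $h\ge L|u|$. It contains no point of $Q$ with $h<-L|u|$, since otherwise $0$ would be interior.

Hence $\varphi(u):=\min\{h:(u,h)\in\Omega\cap Q\}$ is well defined. Again by (3.1), $\varphi$ is $L$-Lipschitz and
$$\Omega\cap Q=\{h\ge\varphi(u)\}\cap Q.$$

*Step 3: semiconvexity.* For $u,u'$ near $0$, join the preimages of $(u,\varphi(u))$ and $(u',\varphi(u'))$ by a geodesic. Its image lies in $\Omega\cap Q$. By (2.1), at time $t$ it is within $Ct(1-t)|u-u'|^2$ of the corresponding point of the chord. As $\varphi$ is Lipschitz, we get
$$\varphi((1-t)u+tu')\le(1-t)\varphi(u)+t\varphi(u')+C't(1-t)|u-u'|^2.$$
This is the required semiconvexity. ∎

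The shear $(u,h)\mapsto(u,h+C'|u|^2)$ makes the epigraph convex near $0$. In particular, $M$ is an $n$-manifold with boundary. We denote its interior by $M^\circ$. It remains to prove that $M=X$, and for this we need the geometry of $M^\circ$.

### 3.2 The Finsler structure

Near a point of $M^\circ$ we use a chart from Proposition 3.2 to identify a neighbourhood with a Euclidean ball $O$. We shrink $O$ when necessary, and $C$ denotes constants depending on the chart. The distance $d$ is comparable to the Euclidean one. Geodesics are $C^{1,1}$ curves, and a geodesic $\gamma$ from $a$ to $b$ satisfies
$$|\gamma_t-(1-t)a-tb|\le C\,t(1-t)|a-b|^2.\tag{3.2}$$

**Lemma 3.3.**

i) *A $1$-Lipschitz, $A$-affine function $f$ is $C^{1,1}$ in the chart, with $|D^2f|\le C(1+A)$. In particular, $M^\circ$ is a $C^{1,1}$ manifold.*

ii) *There is a continuous field of norms $N_a$ such that*
$$|d(a,a+v)-N_a(v)|\le C|v|^2.\tag{3.3}$$

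*Proof.* i) For nearby $a,b$, (2.1) and (3.2) at $t=\frac12$ give
$$\Big|f(a)+f(b)-2f\Big(\frac{a+b}2\Big)\Big|\le C(1+A)|a-b|^2.$$
So $f$ is both semiconvex and semiconcave with this bound. By Lemma 2.3, this applies to the components of any other chart.

ii) By (3.2),
$$\big|t^{-1}d(a,a+tv)-d(a,a+v)\big|\le C|v|^2\qquad(0<t\le1).$$
Replacing $v$ by $sv$ shows that $s^{-1}d(a,a+sv)$ converges, locally uniformly in $(a,v)$, as $s\downarrow0$. The limit $N_a(v)$ is continuous, positively homogeneous, comparable to $|v|$, and satisfies (3.3).

Now apply (3.3) and continuity to the symmetry of $d$ on the pair $a,a+tv$, and to the triangle inequality for $a$, $a+tv$, $a+tv+tw$. Letting $t\downarrow0$ shows that $N_a$ is symmetric and subadditive. ∎

Thus $N_a$ is a norm on the tangent space $T_a$, independent of the chart. The metric speed of a $C^1$ curve $c$ is $N_c(\dot c)$.

**Lemma 3.4.** *Let $B=B(o,R)$ be a good ball, $y\in B\cap M^\circ$ and $p\in B\setminus\{y\}$. If $0<r\le R$ and $\bar B(y,r)\subset M^\circ$, then there is a point $y'$ with*
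$$d(y,y')=r,\qquad d(p,y')=d(p,y)+r.$$
*Moreover, the geodesic from $y$ to $p$ is unique.*

*Proof.* The ball $\bar B(y,r)$ is compact by Lemma 2.2. At a point $a\ne p$ of this ball, $d_p$ is differentiable. Let $-v$ be the initial velocity of a unit speed geodesic from $a$ to $p$. Then
$$d_p(a+tv)=d_p(a)+t+o(t),\qquad d(a,a+tv)=t+o(t).$$

Let $0<\vartheta<1$. The maximum of $d_p-\vartheta d_y$ on $\bar B(y,r)$ is at least $d_p(y)>0$, so it is not attained at $p$. By the expansions above, it is not attained in the open ball. So some point at distance $r$ from $y$ has $d_p\ge d_p(y)+\vartheta r$. Letting $\vartheta\uparrow1$ gives $y'$.

Fix a geodesic from $y'$ to $y$. Followed by any geodesic from $y$ to $p$, it forms a geodesic. Uniqueness now follows from Lemma 2.2 i). ∎

**Lemma 3.5.** *Locally, $|N_a(v)-N_b(v)|\le C|a-b|\,|v|$.*

*Proof.* Fix a small $r>0$, and take $O$ of $d$-diameter less than $r/2$. Let $a,b\in O$, $v\neq0$, and let $t>0$ be small. By Lemma 3.4 there is $p$ with $d(p,a)=r$ and
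$$d(a,a+tv)=d_p(a+tv)-d_p(a).$$
By Lemmas 2.3 and 3.3, $Dd_p$ is $C$-Lipschitz on $O$, with $C$ independent of $p$. Therefore
$$d(a,a+tv)\le d_p(b+tv)-d_p(b)+Ct|a-b||v|\le d(b,b+tv)+Ct|a-b||v|.$$
Divide by $t$, let $t\downarrow0$, and exchange $a$ and $b$. ∎

Let $B$ be a good ball and $y\in B\cap M^\circ$. For $q\in B$, let $\log_yq\in T_y$ be the initial velocity of the unique geodesic from $y$ to $q$. We do not require $q\in M$. We have $N_y(\log_yq)=d(y,q)$.

By uniqueness, Lemma 2.2 ii) and the Arzelà–Ascoli theorem, this geodesic depends continuously on $y$ and $q$. By (2.2), so does $\log_yq$. Dividing (B) by $t$ and letting $t\downarrow0$ gives
$$d(q,q')\le(1+\kappa\ell^2)\,N_y(\log_yq-\log_yq'),\qquad\ell=\max\{d(y,q),d(y,q')\}.\tag{3.4}$$

**Lemma 3.6.** *Let $B$ be a good ball and $y\in B\cap M^\circ$.*

i) *If $\bar B(z,2\rho)\subset B\cap M^\circ$, then $\log_yB(z,2\rho)$ contains the open $N_y$-ball of radius $\rho$ centred at $\log_yz$.*

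ii) *For small $r$, $\log_y$ maps $B(y,r)$ bijectively onto $\{N_y<r\}$. Its inverse $\exp_y$ is $(1+\kappa r^2)$-Lipschitz.*

*Proof.* The map $\log_y$ is continuous and injective. By invariance of domain, $\log_yB(z,2\rho)$ is open. By compactness, its frontier lies in the image of $\{d_z=2\rho\}$. By (3.4), this image is at distance at least $\rho$ from $\log_yz$, which proves i).

In the same way, $\log_yB(y,r)$ is an open subset of $\{N_y<r\}$ which contains $0$ and has its frontier in $\{N_y=r\}$. Together with (3.4), this proves ii). ∎

### 3.3 Rigidity of the tangent norm

**Proposition 3.7.** *On each component of $M^\circ$, the normed spaces $(T_a,N_a)$ are mutually isometric.*

*Proof.* We work in a chart $O$. Let $K_a$ be the closed unit ball of $N_a$, and put
$$\theta(a)=\frac1{\operatorname{vol}K_a},\qquad d\mu=\theta(a)\,da.$$
Fix $a_0\in O$ and define
$$\psi(a):=\max\left\{\frac{\operatorname{vol}(TK_a)}{\operatorname{vol}K_{a_0}}:\ T\text{ linear},\ TK_a\subset K_{a_0}\right\}.$$
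Then $0<\psi\le1$, and $\psi(a)=1$ exactly when $N_a$ is isometric to $N_{a_0}$. If $\lambda^{-1}K_a\subset K_b\subset\lambda K_a$, then $\psi(b)\ge\lambda^{-2n}\psi(a)$. So, by Lemma 3.5, both $\psi$ and $\theta$ are Lipschitz. It suffices to prove that $D\psi=0$ almost everywhere.

*Step 1: the volume deficit controls $\psi$.* Fix $x\in O$ and a small $r$, and put $\lambda=1+\kappa r^2$. For almost every $v\in rK_x$, the map $\exp_x$ has a differential $E$ at $v$. With $y=\exp_xv$, Lemma 3.6 ii) and (3.3) give $EK_x\subset\lambda K_y$. Hence
$$J(v):=\lambda^{-n}\,\frac{\operatorname{vol}(EK_x)}{\operatorname{vol}K_y}\le1.$$

If $T$ is optimal for $\psi(y)$, then $\lambda^{-1}TE$ is admissible for $\psi(x)$. So $\psi(x)\ge J(v)\psi(y)$, and
$$(\psi(y)-\psi(x))^+\le1-J(v).$$

By the area formula, $\exp_x$ pulls $\mu$ back to $\lambda^nJ(v)\theta(x)\,dv$. Using $J\le1$, we obtain
$$\int_{B(x,r)}(\psi-\psi(x))^+\,d\mu\le\lambda^n\int_{rK_x}(1-J)\,\theta(x)\,dv=\lambda^nr^n-\mu(B(x,r)).\tag{3.5}$$

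*Step 2: there is no first order deficit.* By the theorems of Rademacher and Fubini, almost every $x$ has the following properties: $\theta$ and $\psi$ are differentiable at $x$, and $a\mapsto N_a(v)$ is differentiable at $x$ for almost every $v$. Fix such an $x$.

Write Lebesgue measure in polar form as $s^{n-1}ds\,d\omega(v)$, with $v\in\partial K_x$. The measure $\omega$ is even and has total mass $n/\theta(x)$. By homogeneity,
$$\beta(v):=\frac d{ds}\Big|_{s=0}N_{x+sv}(v)$$
exists for $\omega$-almost every $v$. It is bounded, and it is odd because the norms are symmetric.

Define $s_r(v)$ by
$$\int_0^{s_r(v)}N_{x+sv}(v)\,ds=r.$$
Measuring the length of the straight segment shows that $x+sv\in B(x,r)$ for $0\le s<s_r(v)$. We have $|s_r(v)-r|\le Cr^2$ uniformly in $v$, and for almost every $v$,
$$s_r(v)=r-\tfrac12\beta(v)r^2+o(r^2).$$
Consequently,
$$\int_0^{s_r(v)}\theta(x+sv)\,s^{n-1}ds=\frac{\theta(x)}n\,r^n+\left(\frac{D\theta(x)v}{n+1}-\frac{\theta(x)\beta(v)}2\right)r^{n+1}+o(r^{n+1}),$$
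where the remainder is also bounded by $Cr^{n+1}$ uniformly in $v$. The coefficient of $r^{n+1}$ is odd in $v$. Integrating against $\omega$ and using dominated convergence, we get
$$\mu(B(x,r))\ge r^n-o(r^{n+1}).\tag{3.6}$$

*Step 3: conclusion.* By (3.6) and $\lambda^n=1+O(r^2)$, the right side of (3.5) is $o(r^{n+1})$. The left side, divided by $r^{n+1}$, tends to
$$\theta(x)\int_{K_x}(D\psi(x)v)^+\,dv.$$
Hence $D\psi(x)=0$. ∎

**Proposition 3.8.** *Let $(V,\|\cdot\|)$ be the tangent norm of a component of $M^\circ$. For all $R,\rho>0$ there is $c>0$ with the following property. If $\|v_0\|\le R$ and $\|w\|=1$, then there is $v'$ with $\|v'-v_0\|<\rho$ such that*
$$|\xi(w)|\ge c\quad\text{for every }\xi\in V^*\text{ with }\|\xi\|_*\le1\text{ and }\xi(v')=\|v'\|.$$

*Proof.* *Step 1: there is no open ball in $V$ on which the norm is constant along all segments parallel to a fixed direction.* Suppose there is. After scaling, we find a unit vector $v_0$ and a vector $w\ne0$ such that
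$$\|v\pm w\|=\|v\|\quad\text{for all }v\text{ near }v_0.$$

Take a point $y_0$ of the component, a chart around it, and a linear isometry $I_{y_0}:V\to T_{y_0}$. For $y$ near $y_0$, choose a linear isometry $I_y:V\to T_y$ as close as possible to $I_{y_0}$ in the chart. Such isometries exist by Proposition 3.7.

We claim that $I_y\to I_{y_0}$ as $y\to y_0$. Indeed, suppose that $I_{y_m}\to I'$ for a sequence $y_m\to y_0$. Then $I'$ is an isometry onto $T_{y_0}$, and the competitors $I_{y_m}(I')^{-1}I_{y_0}$ tend to $I_{y_0}$. Hence $I'=I_{y_0}$.

Put $p=\exp_{y_0}(\varepsilon I_{y_0}v_0)$ for a small $\varepsilon>0$, and let
$$e(y)=\frac{\log_yp}{d(y,p)},\qquad Y(y)=e(y)+I_yw.$$
For $y$ near $y_0$, the vector $I_y^{-1}e(y)$ is near $v_0$. So both vectors $e(y)\pm I_yw$ have $N_y$-norm $1$. The functional $Dd_p(y)$ has dual norm at most $1$ and takes the value $-1$ at their midpoint. Therefore
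$$N_y(Y(y))=1,\qquad Dd_p(y)\,Y(y)=-1.$$

Fix a small $T>0$. For $h=T/m$, consider the polygon $y_{i+1}=y_i+hY(y_i)$, $0\le i<m$. By Lemma 3.3,
$$d(y_i,y_{i+1})\le h+Ch^2,\qquad d_p(y_{i+1})\le d_p(y_i)-h+Ch^2.$$
Let $z_T$ be a limit point of the endpoints of these polygons as $m\to\infty$. Then
$$d(y_0,z_T)\le T,\qquad d(z_T,p)\le d(y_0,p)-T.$$
So $z_T$ is the point at distance $T$ from $y_0$ on the unique geodesic to $p$. This gives $z_T=y_0+Te(y_0)+o(T)$.

On the other hand, $Y$ is continuous at $y_0$, so $z_T=y_0+TY(y_0)+o(T)$. Thus $I_{y_0}w=0$, a contradiction.

*Step 2: uniformity.* Consider the supremum of $\|v'\|-\|v\|$ over all $v,v'$ in the open ball of radius $\rho$ about $v_0$ with $v'-v\in\mathbb Rw$. It is positive by Step 1, and it is lower semicontinuous in $(v_0,w)$. So it exceeds some $c_0>0$ on the compact set $\{\|v_0\|\le R,\ \|w\|=1\}$.

Choose $v,v'$ with $\|v'\|-\|v\|\ge c_0$. Any $\xi$ as in the statement satisfies $\xi(v'-v)\ge c_0$. Since $\|v'-v\|<2\rho$, we can take $c=c_0/(2\rho)$. ∎

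### 3.4 The manifold theorem

**Theorem 3.9.** *Under Assumption 2.1, $M=X$. In particular, $X$ is an $n$-manifold with boundary and $\dim_HX=n$.*

*Proof.* Let $M_0$ be a component of $M$. It is open in $X$. Its interior $M_0^\circ$ is connected and dense in $M_0$, and we denote its tangent norm by $V$. Since $X$ is connected, it suffices to prove that every $x\in\overline{M_0}$ belongs to $M$.

Take a good ball $B=B(x,R)$ and a ball
$$\bar B(z,2\rho)\subset(B\cap M_0^\circ)\setminus\{x\}.$$
By Lemma 2.2, $\bar B(x,4R)$ is compact. Let $c$ be the constant of Proposition 3.8 for $2R$ and $\rho$.

*Step 1: a uniform estimate at interior points.* Let $y\in M_0^\circ$ be so close to $x$ that $y\in B\setminus\bar B(z,2\rho)$. Identify $T_y$ isometrically with $V$, and put $v_0=\log_yz$.

By Lemma 3.6 i), every vector within distance less than $\rho$ of $v_0$ has the form $\log_yp$ with $p\in B(z,2\rho)$. For such $p$, the functional $\xi_p=-Dd_p(y)$ satisfies
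$$\|\xi_p\|_*\le1,\qquad\xi_p(\log_yp)=\|\log_yp\|.$$
So, by Proposition 3.8, for every unit vector $w$ there is $p\in B(z,2\rho)$ with $|\xi_p(w)|\ge c$.

For $i=1,\dots,n$ in turn, choose a unit vector $w_i\in\bigcap_{j<i}\ker\xi_{p_j}$, and then a point $p_i\in B(z,2\rho)$ with $|\xi_{p_i}(w_i)|\ge c$. The matrix $(\xi_{p_i}(w_j))$ is triangular, so its determinant has absolute value at least $c^n$.

Now write
$$\tfrac\rho2w_j=\tfrac12\big(v_0+\tfrac\rho2w_j\big)-\tfrac12\big(v_0-\tfrac\rho2w_j\big)$$
and expand the determinant by multilinearity. For some choice of signs, the vectors $v_j=v_0\pm\frac\rho2w_j$ satisfy $|\det(\xi_{p_i}(v_j))|\ge(c\rho/2)^n$. Each $v_j$ is the initial velocity of a geodesic $\gamma^j$ from $y$ to a point of $B(z,2\rho)$. Thus
$$\big|\det(\partial_{\gamma^j}d_{p_i})\big|\ge(c\rho/2)^n,\tag{3.7}$$
with a lower bound independent of $y$.

*Step 2: passage to the limit.* Let $y\to x$ in $M_0^\circ$. Along a subsequence, the points $p_i$ converge to points of $\bar B(z,2\rho)$, and the geodesics $\gamma^j$ converge uniformly to geodesics starting at $x$.

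The ball $\bar B(z,2\rho)$ is at positive distance from $x$. By Lemma 2.3, the functions $d_{p_i}\circ\gamma^j$ therefore have uniformly bounded second derivatives on a fixed interval $[0,t_0]$. Their initial derivatives converge, so (3.7) holds in the limit. The limiting distance map is regular at $x$, and $x\in M$.

Finally, $X$ is complete, geodesic and locally compact, hence proper. It is therefore covered by countably many bi-Lipschitz charts, and $\dim_HX=n$. ∎

**Theorem 3.10.** *Under Assumption 2.1, the following are equivalent for a point $x\in X$.*

1) *$x\in X^\circ$.*

2) *Every sufficiently short geodesic ending at $x$ extends beyond $x$ as a geodesic.*

3) *$x=\gamma_t$ for some geodesic $\gamma$ with $\gamma_0\in X^\circ$ and some $t<1$.*

*Moreover, the restriction of $d$ to $X^\circ$ is the length metric of the Finsler structure $N$.*

*Proof.* $1)\Rightarrow2)$ is Lemma 3.4.

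$2)\Rightarrow3)$ holds because $X^\circ$ is dense.

$3)\Rightarrow1)$. Suppose that $\gamma$ first meets $\partial X$ at a time $t_0<1$. Restricting $\gamma$ to a short interval around $t_0$, we may assume that it lies in a good ball.

For $q\in X^\circ$ near $\gamma_0$, let $F(q)$ be the point with parameter $1-t_0$ on the unique geodesic from $\gamma_1$ to $q$. The map $F$ is continuous by uniqueness and compactness, and it is injective by (B). By invariance of domain, applied in a half-space chart, $F(\gamma_0)=\gamma_{t_0}$ is an interior point. This is a contradiction. (This use of the geodesic contraction is familiar from upper curvature bounds; compare [KKK, FT].)

It follows that geodesics between points of $X^\circ$ stay in $X^\circ$. They are $C^1$, and the $d$-length of a $C^1$ curve in $X^\circ$ equals its $N$-length. This proves the last assertion. ∎

Theorem 1.2 follows from Theorems 3.9 and 3.10, together with Propositions 3.2 and 3.7 and Lemmas 3.3 and 3.5.

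## 4 Applications

**Example 1: the problem of Han and Yin.**

**Corollary 4.1.** *An $S$-concave, Busemann concave, locally semi-convex space of finite Hausdorff dimension $n$ is a topological $n$-manifold, possibly with boundary. If $n>0$, it satisfies all the conclusions of Theorem 1.2.*

*Proof.* The one-point space is trivial. Otherwise, (B) holds with $\kappa=0$, and (H) holds with $\Lambda=\max\{S,C_0\}$ on every open ball of radius less than $D_0/2$. So Assumption 2.1 is satisfied. ∎

**Remark 4.2.** The Euclidean cone over $\mathbb{RP}^2$ is $1$-concave and Busemann concave, so semi-convexity cannot be omitted. A Hilbert cube in $\ell^2$ shows the same for finite dimension. Every convex body in $\mathbb R^n$ satisfies the hypotheses, so the description of the boundary cannot be improved. We do not claim that the tangent norm is strictly convex, or that short geodesics between two boundary points are unique. Neither fact is needed above.

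**Example 2: global rigidity.**

**Corollary 4.3.** *Let $X$ satisfy Assumption 2.1 and have empty boundary. If (H) holds on all of $X$ with a single constant, then $X$ is isometric to an $n$-dimensional normed space.*

*Proof.* The space is proper, and every $d_p$ is $C^1$ away from $p$. So the extension argument of Lemma 3.4 works for every $r>0$. Given $x\ne y$, we find points $p_m$ tending to infinity with
$$d(p_m,y)=d(p_m,x)+d(x,y).$$

Fix $o\in X$. A subsequence of $d_{p_m}-d_{p_m}(o)$ converges locally uniformly to a $1$-Lipschitz function $f$ with $f(o)=0$ and $f(y)-f(x)=d(x,y)$. By Lemma 2.3, $f$ is affine along every geodesic.

Let $\mathcal F$ be the family of all functions obtained in this way. As in Hitzelberger–Lytchak [HL], consider the evaluation map $X\to\ell^\infty(\mathcal F)$. It is an isometric embedding and sends geodesics to segments. Its image is convex and contains $0$. Since geodesics extend arbitrarily far, the image contains the line through any two of its points. It is therefore a linear subspace, of dimension $n$. ∎
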